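\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cW{\mathcal W}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cA{\mathcal A}
\def\codim{\operatorname{codim}}
\def\id{\operatorname{id}}

\begin{document}
\title{Equisingularity of map germs from an ICIS to $\C^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of $\mathscr A$-finite germs $f_t:(X_t,0)\to(\C^p,0)$ on ICIS of dimension $n\ge p\ge2$, with discriminants $\Delta_t$. Suppose that only finitely many stable types occur, as always happens in the nice dimensions. We prove that Whitney equisingularity is equivalent to the constancy of $2n+p-1$ numbers: the discriminant Milnor number and the Euler characteristics of the generic slices of $\Delta_t$, $X_t$ and $f_t^{-1}(\Delta_t)$. The corank is arbitrary and the family is not assumed good or excellent. For $p=2$ and $n\ne4$, we prove that the family is topologically trivial if and only if $\mu(\Delta_t)$ is constant. The case $n=2$ answers a question of Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella. We also extend their Whitney criterion to all normal surfaces and reduce it to three invariants, none of which can be omitted.
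\end{abstract}

\maketitle

\section{Introduction}

Let $f_t:(X_t,0)\to(\C^p,0)$ be a $1$-parameter family of $\mathscr A$-finite map germs whose sources are isolated complete intersection singularities (ICIS) of dimension $n\ge p\ge 2$. Write $\Delta_t$ for the discriminant and $W_t=f_t^{-1}(\Delta_t)$. We look for a short list of invariants of $f_t$ which decides whether the family is Whitney equisingular.

For maps $(\C^2,0)\to(\C^2,0)$, Whitney equisingularity, topological triviality and the constancy of $\mu(\Delta_t)$ are equivalent \cite{G,GM}. For $n=p=2$ and singular source, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{NOT} characterized Whitney equisingularity by the constancy of
$$\mu(X_t,0),\quad m_1(X_t),\quad \mu(\Delta_t),\quad m_0(W_t),$$
where $m_0$ is the multiplicity and $m_1$ is the multiplicity of the polar curve. They asked whether the constancy of $\mu(\Delta_t)$ implies topological triviality.

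In higher dimensions, with smooth source, Gaffney's theorem \cite{G} applies to excellent families and uses the polar multiplicities of every stable type. Shorter criteria were given for $p=2$ by Gaffney and Vohra \cite{GV}, and for $p=3$ by Miranda, Jorge P\'erez, Rizziolli and Saia \cite{MJRS}, who use the L\^e numbers of $\Delta_t$ and $W_t$. Houston \cite{H} showed that the invariants of a hypersurface control all its strata at once if their complex links have non-trivial homology. This applies in the target, to discriminants in the nice dimensions. Gim\'enez Conejero and Nu\~no-Ballesteros \cite{GN} treated both source and target for corank one maps $\C^n\to\C^{n+1}$. For functions, see \cite{CNOT}.

Our main result, Theorem \ref{main}, covers all $n\ge p\ge2$, all ICIS and all coranks, provided that the stratification by stable types is finite. It says that the family is Whitney equisingular if and only if
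$$\mu_\Delta(f_t),\quad \sigma_*(\Delta_t),\quad \sigma_*(X_t),\quad \sigma_*(W_t)$$
are constant. Here $\mu_\Delta$ is the discriminant Milnor number, and $\sigma_*$ lists the numbers of spheres in the generic affine slices. These are $2n+p-1$ numbers, or $n+p-1$ for smooth source, however many stable types there are. Excellence is part of the conclusion.

We follow Houston in using complex links, and two further facts let us pass to the source. First, every stratum of $W_t$ has a non-trivial complex link; we prove this without normal forms. Second, once the target is equisingular, the source and the preimage of the discriminant have the same Euler characteristic. They are wedges of spheres of consecutive dimensions, so neither has vanishing homology.

We also prove the following.
\begin{enumerate}
\item If $n\ne p+2$, the constancy of $\mu_\Delta(f_t)$ and $\sigma_*(\Delta_t)$ already implies topological triviality (Theorem \ref{top}).
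\item If $p=2$ and $n\ne4$, topological triviality is equivalent to the constancy of $\mu(\Delta_t)$ (Theorem \ref{plane}). This answers the question of \cite{NOT}.
\item If $n=p=2$, the source may be any normal surface, and Whitney equisingularity is equivalent to the constancy of $\mu(\Delta_t)$, $m_1(X_t)$ and $m_0(W_t)$ (Theorem \ref{normal}).
\end{enumerate}
For $n=p+2$ we obtain (1) and (2) only under the additional, necessary, condition that the surfaces $f_t^{-1}(0)$ have constant topological type. This restriction does not affect Theorem \ref{main}. The last section shows by examples that none of the three invariants in (3) can be dropped.

\section{Maps on ICIS}\label{setup}

Throughout, $n\ge p\ge2$ and $(X,0)\subset(\C^N,0)$ is an ICIS, possibly smooth, of dimension $n<N$. For $f:(X,0)\to(\C^p,0)$, let $S$ be the set where $X$ is singular or $f$ is not submersive. We assume that $f$ is $\mathscr A$-finite. By \cite{MM}, this amounts to saying that $f|_S$ is finite and that, for small $y\ne0$, the multigerm of $f$ at $S\cap f^{-1}(y)$ has smooth source and is stable. We put $\Delta=f(S)$, $W=f^{-1}(\Delta)$ and $Y=f^{-1}(0)$.

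\begin{defi}
The germ $f$ has \emph{finite stable type} if its multigerms over the points $y\neq0$ fall into finitely many $\mathscr A$-classes.
\end{defi}

We assume this from now on, since otherwise the stable types do not form a finite stratification. It is automatic in Mather's nice dimensions, in particular for $p\le5$.

Let $F:(\cX,0)\to(\C\times\C^p,0)$, $F(t,x)=(t,f_t(x))$, be an unfolding of $f$ over a flat deformation $\cX\subset\C\times\C^N$ of $X$. We suppose that $0$ is a singular point of each $f_t$ and that $f_t(0)=0$. The symbols $X_t,S_t,\Delta_t,W_t,Y_t$ and $\mu_\Delta(f_t)$ always refer to the germ of $f_t$ at $0$.

We use the representative given by $|x|\le\epsilon$, $|f_t(x)|\le\delta$ and $t\in\Omega$. Here $\Omega$ is a closed square centred at $0$, and $1\gg\epsilon\gg\delta\gg\operatorname{diam}\Omega$. The fibres of $F$ are transverse to the sphere $|x|=\epsilon$. Let $T$ and $T'$ be the $t$-axes in source and target, let $\cS$ be the union of the singular loci of the maps $f_t$, and put
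$$\cD=F(\cS),\qquad \cW=F^{-1}(\cD),\qquad \cY=F^{-1}(T').$$
The slices of these sets are written $\cX_t,\cD_t,\cW_t,\cY_t$. For $t\ne0$ they are Milnor fibres of the function $t$.

We need some standard facts; see \cite[Chapter 6]{Lo} and \cite{DM,MM,MN}. The map $F$ is the restriction of a stable map $G$, with target $\C^q$, to the preimage of a linear subspace $\C\times\C^p\subset\C^q$. Let $h$ be a reduced equation of the discriminant of $G$.
\begin{enumerate}
\item[(a)] The vector fields tangent to $\{h=0\}$ form a free module of rank $q$, and they are exactly the fields which lift through $G$. Their values at $z$ form the tangent space $\tau_z$ to the analytic stratum, the manifold along which the $\mathscr A$-class of the multigerm of $G$ is constant.
\item[(b)] The map $f_t$ is stable over $y$ if and only if $\C^p+\tau_{(t,y)}=\C^q$. In that case $f_t$, $F$ and $G$ are locally trivial unfoldings of one stable multigerm $g:(\C^{n-p+j},\Sigma)\to(\C^j,0)$, where $j=\codim\tau_{(t,y)}$. The analytic stratum of $g$ is $\{0\}$. We call $g$ the \emph{transverse model}.
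\end{enumerate}

By (b), the set $\cI$ of unstable points $(t,y)$ is analytic. It meets $\{t=0\}$ at most at the origin, so $\dim\cI\le1$. Each $h(t,\cdot)$ is reduced off a finite set, and is therefore reduced.

Put $\cD^j=\{(t,y):\codim\tau_{(t,y)}\ge j\}$. For $j\le p$, finite stable type shows that $\cD^j\cap\{t=0\}$ has codimension at least $j$ in $\C^p$. So $\cD^j$ has codimension at least $j$. It follows that, off $\cI$, the set $\cD^j\setminus\cD^{j+1}$ coincides locally with an analytic stratum of $F$. The \emph{stable types} of $F$ are the connected components of the sets $\cD^j\setminus(\cD^{j+1}\cup\cI\cup T')$, $0\le j\le p$. They are finite in number. They form a Whitney stratification, because $F$ is analytically a product along each of them.

\begin{lem}\label{euler}
If $z\in\cD\setminus\cI$, there is a germ of vector field $E$ on $(\C^q,z)$ with $E(z)=0$ and $Eh=h$.
\end{lem}

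\begin{proof}
At a singular point over $z$, the germ of $F$ is a versal deformation of its fibre, and only finitely many types of singularities occur in it. So the fibre is a simple ICIS. By the classifications of Arnold and Giusti \cite{Ar,Gi}, it is defined by a weighted homogeneous map to some $\C^c$, with positive weights and degrees.

Its miniversal deformation is then weighted homogeneous, possibly with some weights $\le0$. The discriminant has an equation $h_1$ with $E_1h_1=ah_1$, where $E_1$ is the Euler field and $a$ is a constant. By Sard's theorem $h_1$ does not vanish identically on $\C^c$, where the weights are positive. Hence $a>0$.

The analytic strata of the branches of a stable multigerm are in general position. So in suitable coordinates $h=uh_1h_2$, where $u$ is a unit and $h_2$ does not involve the variables of the miniversal base. Then $E_1h=(a+E_1u/u)h$, and the factor is a unit because $E_1(z)=0$. We divide $E_1$ by it.
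\end{proof}

Following \cite{DM}, we replace $G$ by $G\times\id_\C$ and $h$ by $e^sh$, where $s$ is the new variable. As $\partial_sh=h$, the fields which annihilate $h$ form a direct summand of the module in (a). This summand has a basis $\xi_1,\dots,\xi_{q-1}$. If $\xi$ is tangent to the discriminant, then $\xi-(\xi h/h)E$ annihilates $h$ and agrees with $\xi$ at $z$. Therefore
\begin{equation}\label{span}
\langle\xi_1(z),\dots,\xi_{q-1}(z)\rangle=
\begin{cases}\tau_z&\text{if }z\in\cD\setminus\cI,\\ \ker d_zh&\text{if }z\notin\cD.\end{cases}
\end{equation}
For a transverse model $g$ with target $\C^j$, $j\ge1$, we use $E$ in place of $\partial_s$. This gives $j-1$ liftable fields on $(\C^j,0)$ which satisfy \eqref{span} for $g$.

The discriminant of a generic member of a versal unfolding of $f$ is homotopy equivalent to a wedge of $(p-1)$-spheres \cite{Si,DM,MM}. Their number is the \emph{discriminant Milnor number} $\mu_\Delta(f)$. In the nice dimensions the generic member is a stabilization. The definition applies to multigerms, and gives $0$ for stable ones. For $t\ne0$, the set $\cD_t$ is also a wedge of $(p-1)$-spheres \cite{Si}. Denoting their number by $\beta(\cD)$, we have the conservation law
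\begin{equation}\label{cons}
\mu_\Delta(f)=\beta(\cD)+\sum_{y\in\cD_t}\mu_\Delta(f_t;y).
\end{equation}
To see this, perturb $f_t$ generically inside a versal unfolding of $f$. By openness of versality, this replaces a contractible neighbourhood of each unstable point $y\in\cD_t$ by a wedge of $\mu_\Delta(f_t;y)$ spheres, and leaves the rest unchanged. Now compare Euler characteristics.

\section{Complex links of the stable types}

\begin{defi}
Let $(Z,0)\subset(\C^N,0)$ be an analytic set germ of pure dimension $d$. For $1\le k\le d+1$ put
$$\sigma_k(Z)=(-1)^{d-k}\bigl(\chi(Z\cap B\cap A_k)-1\bigr),$$
where $B$ is a Milnor ball and $A_k$ is a generic affine subspace of codimension $k$ passing very close to $0$. We write $\sigma_*(Z)=(\sigma_1(Z),\dots,\sigma_d(Z))$.
\end{defi}

Thus $\sigma_{d+1}=1$ and $\sigma_d=m_0-1$. The slice with $k=1$ is the complex link. By a theorem of L\^e \cite{Le}, a function with an isolated stratified critical point on a set-theoretic complete intersection has as Milnor fibre a wedge of spheres of middle dimension. So for $X$, $W$ and $\Delta$ the number $\sigma_k$ counts spheres. For an ICIS it is the Milnor number of a generic section of codimension $k$. For a hypersurface it is one of Damon's higher multiplicities \cite{Da}.

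\begin{lem}\label{polar}
Let $Z=\{\varphi=0\}$ be a hypersurface in $(\C^m,0)$ and let $l$ be a generic linear form. Suppose that there is a germ $(\Gamma,0)$ of positive dimension such that $\Gamma\cap Z=\{0\}$ and $d\varphi\wedge dl$ vanishes at every point of $\Gamma\setminus\{0\}$. Then $\sigma_1(Z)>0$.
\end{lem}

\begin{proof}
The case $m=1$ is trivial. If $l$ vanished on a curve in $\Gamma$, so would $\varphi$. Hence the restriction of $\varphi$ to $\{l=\eta\}$, for small $\eta\ne0$, has a critical point near $0$ and off $Z$. By \cite[Theorem 2.3]{Si}, $\sigma_1(Z)$ is the sum of the Milnor numbers of these critical points.
\end{proof}

The next proof adapts the determinantal argument of Damon and Mond \cite{DM}. Part (2) is known in the nice dimensions \cite{Da,H}. Part (3) is what we need in the source.

\begin{prop}\label{links}
Let $g:(\C^m,\Sigma)\to(\C^j,0)$, $j\ge1$, be a transverse model of $F$, with discriminant $\Delta(g)$. Then:
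\begin{enumerate}
\item $\sigma_1(\cD_t,y)>0$ for every $(t,y)\in\cI$;
\item $\sigma_1(\Delta(g),0)>0$;
\item $\sigma_1(g^{-1}(\Delta(g)),x)>0$ for every $x\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we construct a set $\Gamma$ as in Lemma \ref{polar}. A generic linear form $l$ has no critical points on the strata in a punctured neighbourhood of the base point.

(1) Let $\Gamma$ be the set of points $z\in\{t\}\times\C^p$ at which $\ker l\subset\C^p$ and the $\xi_i(z)$ do not span $\C^q$. It contains $(t,y)$, by (b). It is defined by the maximal minors of a $q\times(q+p-2)$ matrix, so its codimension in $\C^p$ is at most $p-1$.

Let $z\ne(t,y)$ be a nearby point of $\cD_t$. Then $\C^p+\tau_z=\C^q$, and $l$ does not vanish on $\C^p\cap\tau_z$, the tangent space to the stratum. So $\ker l+\tau_z=\C^q$, and $z\notin\Gamma$ by \eqref{span}. At a point of $\Gamma$ off $\cD_t$, \eqref{span} gives $\ker l\subset\ker dh$, as required.

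(2) Take the fields $\xi_1,\dots,\xi_{j-1}$ for $g$. They vanish at $0$, so $\Gamma=\{\xi_1l=\dots=\xi_{j-1}l=0\}$ has positive dimension at $0$. The other properties follow from \eqref{span}.

(3) Let $\eta_i$ be a lift of $\xi_i$, and let $h$ now denote the equation of $\Delta(g)$. The flow of $\eta_i$ preserves the singular locus $S(g)$ and the preimage of each stable type $Q$. In particular it preserves the finite set $\Sigma=S(g)\cap g^{-1}(0)$, so $\eta_i(x)=0$. For a generic linear form $l$ on $\C^m$, put
$$\Gamma=\{\operatorname{rank}d(g,l)\le j\}\cap\{\eta_1l=\dots=\eta_{j-1}l=0\}.$$
The first set contains $x$ and has codimension at most $m-j$. Hence $\dim_x\Gamma\ge1$.

Let $z\in\Gamma\setminus\{x\}$ be close to $x$, and let $Q$ be the stable type containing $g(z)$. Suppose that $z\in S(g)$. The manifold $S(g)\cap g^{-1}(Q)$ maps locally biholomorphically onto $Q$, so by \eqref{span} the $\eta_i(z)$ span its tangent space. Then $z$ is a critical point of $l$ on this manifold, which is impossible.

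So $g$ is a submersion at $z$, and $l$ vanishes on
$$\ker d_zg+\langle\eta_i(z)\rangle=(d_zg)^{-1}\langle\xi_i(g(z))\rangle.$$
If $g(z)\in\Delta(g)$, this is the tangent space to $g^{-1}(Q)$, which is again impossible. Therefore $g(z)\notin\Delta(g)$, and the space is $\ker d_z(h\circ g)$. Lemma \ref{polar} applies to $h\circ g$.
\end{proof}

\section{Equisingularity of maps}

We begin with families of sets. Let $\cZ\subset\C\times\C^N$ be a germ of pure dimension $d+1$ containing $T$, with $1\le d<N$. Suppose that $\cZ\setminus T$ has a finite complex analytic Whitney stratification whose strata $V$ are connected and adherent to $0$, and that $t$ is a submersion on each stratum. After shrinking, $T\setminus\{0\}$ can be added as a Whitney stratum.

Let $n_V$ be the number $\sigma_1$ of a normal slice of $\cZ$ to $V$. Thus $n_V=1$ if $V$ is open in $\cZ$. Let $Z_t$ be the germ at $0$ of the slice $\cZ_t$, and put $\beta(\cZ)=(-1)^d(\chi(\cZ_t)-1)$ for $t\ne0$.

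The following is a version of Houston's criterion for hypersurfaces \cite{H}. It allows any codimension, and it allows one-dimensional strata to split off from the origin.

\begin{prop}\label{sets}
Consider the conditions:
\begin{enumerate}
\item for every stratum $V$, we have $T\subset\overline V$ and $(V,T)$ is Whitney regular;
\item $\beta(\cZ)=0$ and $\sigma_*(Z_t)$ is constant.
\end{enumerate}
Then (1) implies (2). If all $n_V>0$, then (2) implies (1).
\end{prop}

\begin{proof}
\emph{Step 1: relative polar varieties.} Let $B_V\subset\overline V\times\P^{N-1}\times\check\P^{N-1}$ be the closure of the set of triples $((t,x),[x],H)$ with $(t,x)\in V$ and $H\supset T_xV_t$. It has dimension $N$. Let $B_V(0)$ be its fibre over the origin.

For $0\le k\le N-1$, choose generic linear subspaces $L\subset\P^{N-1}$ of codimension $k$ and $L'\subset\check\P^{N-1}$ of dimension $k$. Let $\hat L\subset\C\times\C^N$ be the product of $\C$ with the cone over $L$. Let $P$ be the closure of the set of points of $V$ at which $T_xV_t$ lies in a hyperplane from $L'$.

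By Kleiman's transversality theorem, $B_V\cap(L\times L')$ is empty or a curve, with no component over $\{t=0\}$ or over $\overline V\setminus V$. So $B_V(0)$ meets $L\times L'$ if and only if $P\cap\hat L$ has a branch at $0$ other than $T$. Let $\nu_k(V)$ be the number of points of these branches in a slice $t\ne0$, counted with intersection multiplicity. It is zero for $k>\dim V_t$. A subvariety of $\P^{N-1}\times\check\P^{N-1}$ misses the generic $L\times L'$ for every $k$ exactly when its dimension is less than $N-1$. Hence
\begin{equation}\label{fibre}
\nu_k(V)=0\text{ for all }k\iff\dim B_V(0)\le N-2.
\end{equation}

\emph{Step 2: the jumps of the invariants.} Let $l$ be a generic linear form and $t\ne0$. A general fibre of $l$ on $\cZ_t$ is homeomorphic to the complex link of $Z_0$. The critical points of $l$ are the origin and $\nu_0(V)$ stratified Morse points on each $V_t$. The origin contributes $(-1)^d\sigma_1(Z_t)$ to $\chi(\cZ_t)$, and a Morse point on $V_t$ contributes $(-1)^dn_V$ \cite{GoM}. So
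\begin{equation}\label{jump0}
\beta(\cZ)+\sigma_1(Z_0)-\sigma_1(Z_t)=\sum_Vn_V\nu_0(V).
\end{equation}

For $1\le k\le d$, let $e_k(V_t)$ be the multiplicity at $0$ of the generic $k$-dimensional polar variety of $\overline{V_t}$, taken to be zero if $k>\dim V_t$. The formula of L\^e and Teissier \cite[Th\'eor\`eme 4.1.1]{LT}, applied to generic sections, reads
\begin{equation}\label{LT}
\sigma_k(Z_t)+\sigma_{k+1}(Z_t)=\sum_Vn_Ve_k(V_t).
\end{equation}

Let $1\le k\le\dim V_t$. We claim that $\{t=0\}$ cuts $P$ in the polar variety of $\overline{V_0}$, as a cycle (compare \cite[Lemma 5.3]{G}). Inside $V$ this follows from Kleiman's theorem. The intersection has pure dimension $k\geq1$, so it remains to exclude a component in a smaller stratum $V'$.

By Whitney regularity, the limits of tangent hyperplanes to $V$ at $z\in V'$ form a proper subvariety of the space of hyperplanes containing $T_zV'$ \cite{GoM,Te}. None of them is $\ker dt$. So the pairs $(z,H)$, with $z\in V'_0$ and $H$ a limit of tangent hyperplanes to the slices of $V$, form a set of dimension at most $(\dim V'-1)+(N-\dim V'-1)=N-2$. Those with $H\in L'$ form a set of dimension at most $k-1$. This proves the claim.

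Conservation of the intersection number of $P$ with $\hat L\cap\{t=\text{const}\}$ now gives $e_k(V_0)-e_k(V_t)=\nu_k(V)$. Thus, for $1\le k\le d$,
\begin{equation}\label{jumpk}
(\sigma_k+\sigma_{k+1})(Z_0)-(\sigma_k+\sigma_{k+1})(Z_t)=\sum_Vn_V\nu_k(V).
\end{equation}

\emph{Step 3: the Whitney conditions.} Define $\hat B_V$ like $B_V$, using the hyperplanes of $\C\times\C^N$ tangent to $V$. It also has dimension $N$. If $T\subset\overline V$, Teissier's theorem \cite[V.1.2]{Te} says that $(V,T)$ is Whitney regular at $0$ if and only if $\dim\hat B_V(0)\le N-2$.

Suppose that $\ker dt$ is not a limit at $0$ of tangent hyperplanes to $V$. Intersecting hyperplanes with $\C^N$ then defines a proper surjection $\hat B_V\to B_V$. Its fibres are compact analytic subsets of affine lines, hence finite. So in this case $\dim\hat B_V(0)=\dim B_V(0)$.

Assume (1). By Whitney's condition (a), $\ker dt$ is not such a limit. So all $\nu_k(V)$ vanish, by \eqref{fibre}. The first isotopy lemma gives $\beta(\cZ)=0$, and \eqref{jump0} and \eqref{jumpk} give (2).

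Assume (2), with all $n_V>0$. Then all $\nu_k(V)$ vanish, so $\dim B_V(0)\le N-2$. Suppose that $(0,[dt])$ lies in the conormal space of $\overline V$, which has dimension $N$. For any linear form $l\ne0$ on $\C^N$, the pencil spanned by $dt$ and $l$ has codimension $N-1$ in $\check\P^N$. So the conormal space contains a curve through $(0,[dt])$ whose hyperplanes belong to this pencil. At the other points of the curve the hyperplane is not $\ker dt$, because $t$ has no stratified critical point off the origin. It therefore cuts $\C^N$ in $\ker l$. Passing to the limit, $B_V(0)$ projects onto $\check\P^{N-1}$, a contradiction.

Hence $\dim\hat B_V(0)\le N-2$. The preimage of $T$ in $\hat B_V$ is a non-empty divisor, of dimension $N-1$, so it does not lie over the origin alone. Thus $T\subset\overline V$, and Teissier's theorem gives (1).
\end{proof}

We return to the unfolding $F$. Let $\cA'$ consist of $T'$ and the stable types $Q$. Let $\cA$ consist of $T$ and the connected components of
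$$\cY\setminus T,\qquad F^{-1}(Q)\cap\cS,\qquad F^{-1}(Q)\setminus\cS.$$
The following notions are due to Gaffney \cite{G}. For $n=p=2$ they are the ones used in \cite{NOT}.

\begin{defi}
The unfolding $F$ is \emph{good} if $\cI\subset T'$ and $\cS\cap\cY=T$, and moreover $\cY=T$ when $n=p$. It is \emph{excellent} if, in addition, no stable type has dimension one. It is \emph{Whitney equisingular} if it is excellent, $\cA$ and $\cA'$ are Whitney stratifications, and Thom's condition $A_F$ holds.
\end{defi}

For good $F$, Thom's condition is automatic. Indeed, $F$ is an immersion on each stratum contained in $\cS$, and off $\cS$ it is a submersion whose strata are locally unions of fibres. If $\cA'$ is Whitney regular, then so is $\cA$ off $T$. Indeed, $\cA$ is the pull-back of $\cA'$ by a submersion off $\cS$, and it is analytically a product along its strata in $\cS\setminus T$.

\begin{prop}\label{target}
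The following conditions are equivalent:
\begin{enumerate}
\item $\mu_\Delta(f_t)$ and $\sigma_*(\Delta_t)$ are constant;
\item $F$ is excellent and $\cA'$ is a Whitney stratification.
\end{enumerate}
They imply that $\chi(\cX_t)=\chi(\cW_t)=\chi(\cY_t)=1$.
\end{prop}

\begin{proof}
Assume (1). The order of $h(t,\cdot)$ at $0$ is at most $m_0(\Delta)$. It is the sum of the multiplicities of the discriminants of the germs of $f_t$ at its singular points in $f_t^{-1}(0)$. The origin alone contributes $m_0(\Delta_t)=m_0(\Delta)$. Hence $\cS\cap\cY=T$ and $(\cD_t,0)=\Delta_t$. Now \eqref{cons} gives $\beta(\cD)=0$.

Stratify $\cD\setminus T'$ by the stable types and the components of $\cI\setminus T'$. After shrinking, this is a Whitney stratification and $t$ is a submersion on its strata. All $n_V$ are positive, by parts (1) and (2) of Proposition \ref{links}. By Proposition \ref{sets}, each stratum contains $T'$ in its closure and is Whitney regular over it. In particular no stratum has dimension one. So $\cI\subset T'$ and $\cA'$ is a Whitney stratification.

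Next we compute the Euler characteristics. By Whitney's condition (b), we may assume that $(t,|y|^2)$ is a submersion on every stable type $Q$. Then $Q_t$ is the product of its link with $(0,\delta]$, so its Euler characteristic with compact supports is zero. The proper map $F$ is locally trivial over $Q$. By additivity,
$$\chi(\cX_t)=\chi(\cW_t)=\chi(\cY_t).$$
The sets $\cX$ and $\cW$ are set-theoretic complete intersections, and $t$ has no stratified critical point on them off the origin. By L\^e's theorem, $\cX_t$ is a wedge of $n$-spheres and $\cW_t$ is a wedge of $(n-1)$-spheres. Thus
$$(-1)^n\beta(\cX)=(-1)^{n-1}\beta(\cW),\qquad \beta(\cX)\ge0,\quad\beta(\cW)\ge0.$$
Both numbers vanish, and the three Euler characteristics equal $1$. If $n=p$, the set $\cY_t$ is finite, so $\cY=T$. This proves (2).

Assume (2). Then $(\cD_t,0)=\Delta_t$. By Proposition \ref{sets}, $\sigma_*(\Delta_t)$ is constant and $\beta(\cD)=0$. By \eqref{cons}, $\mu_\Delta(f_t)$ is constant.
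\end{proof}

\begin{thm}\label{main}
Let $(X,0)$ be an ICIS of dimension $n\ge p\ge2$, and let $f:(X,0)\to(\C^p,0)$ be $\mathscr A$-finite and of finite stable type. An unfolding $F$ as in Section \ref{setup} is Whitney equisingular if and only if
$$\mu_\Delta(f_t),\qquad\sigma_*(\Delta_t),\qquad\sigma_*(X_t),\qquad\sigma_*(W_t)$$
are constant.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{target}, and from Proposition \ref{sets} applied to $\cX$ and $\cW$.

Suppose that the invariants are constant. By Proposition \ref{target}, $F$ is excellent, $\cA'$ is a Whitney stratification, and $\beta(\cX)=\beta(\cW)=0$. It remains to check $\cA$ along $T$.

Assume first that $f$ is unstable. The set $\cX\setminus T$ is smooth, so by Proposition \ref{sets} it is Whitney regular over $T$. Hence so is its open subset $\cX\setminus\cW$. To apply the same proposition to $\cW$, we check that $n_V>0$ for its three kinds of strata.
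\begin{itemize}
\item If $V\subset F^{-1}(Q)\setminus\cS$, the normal slice is the discriminant of the transverse model $g$ of $Q$. Use Proposition \ref{links}(2).
\item If $V\subset F^{-1}(Q)\cap\cS$, the normal slice is $g^{-1}(\Delta(g))$ at a point of $\Sigma$. Use Proposition \ref{links}(3).
\item If $V\subset\cY\setminus T$, the normal slice is $\Delta_t$. So $n_V=\sigma_1(\Delta_t)=\sigma_1(\Delta)$, which is positive by Proposition \ref{links}(1).
\end{itemize}
Therefore $\cA$ is a Whitney stratification.

Assume now that $f$ is stable, and let $Q_0$ be the analytic stratum of $F$ through the origin. Either $Q_0=T'$, or $Q_0\setminus T'$ is a stratum of $\cA'$ and contains $T'$ in its closure. In both cases $T'\subset Q_0$. The liftable fields span the tangent bundle of $Q_0$, so one of them restricts to $\partial_t$ on $T'$. Dividing it by a unit, we may suppose that its $t$-component is $1$. Its flow and the flow of a lift trivialize $F$ analytically, and they preserve $T'$ and $\cS\cap\cY=T$. So $\cA$ is a product along $T$.
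\end{proof}

\section{Topological triviality}

We call $F$ \emph{topologically trivial} if it is carried to $\id\times f$ by homeomorphism germs of source and target which commute with $t$ and preserve the $t$-axes. The source need not be Whitney equisingular here, so the second isotopy lemma is not available. We first trivialize the special fibre and then extend the trivialization.

The first lemma is an engulfing argument of a standard kind.

\begin{lem}\label{collar}
Let $M\to\Omega$ be a smooth submersion whose fibres are manifolds with boundary. Suppose that the boundaries form a trivial bundle $\Omega\times K$, with $K$ compact, and that every fibre is diffeomorphic to $K\times[0,\infty)$. Then $M$ is a trivial smooth bundle.
\end{lem}

\begin{proof}
Fix a fibred collar $\Omega\times K\times[0,2]\subset M$, with last coordinate $s$. We claim that for every compact $C\subset M$ there is a fibre-preserving diffeomorphism $\varphi$ of $M$ which fixes $\{s\le1\}$ and sends $C$ into $\{s<2\}$. Applying $\varphi^{-1}$ then stretches the collar over $C$ without changing its initial part. We reparametrize so that the new initial part contains $C$, and repeat along an exhaustion of $M$. In the limit we obtain a trivialization.

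Call a vertical vector field \emph{admissible} if it has compact support, vanishes on $\{s\le1\}$, and points into the collar along $\{s=2\}$. Its forward flow preserves $\{s<2\}$. By the hypothesis and uniqueness of collars, for each $t$ there is an admissible field whose flow eventually carries $C_t$ into $\{s<2\}$. The same field works over a neighbourhood of $t$.

Let $P\subset\Omega$ be a compact polyhedron. We show by induction on $\dim P$, for all $C$, that some composition of such forward flows, with times depending on $t$, carries $C$ into $\{s<2\}$ over a neighbourhood of $P$.

Subdivide $P$ so that a single field $v_\alpha$ works over each top-dimensional simplex $\alpha$. Let $C'$ be the union of $C$ and the supports of the $v_\alpha$. By induction, some $\varphi'$ works for $C'$ over a neighbourhood $U$ of the remaining simplices. Choose functions $a_\alpha\ge0$ on $\Omega$ with disjoint supports and with $a_\alpha=1$ on $\alpha\setminus U$. Let $\varphi''$ be the flow of $\sum a_\alpha v_\alpha$ for a long time. It sends $C$ into $C'$, and into $\{s<2\}$ over $P\setminus U$. So $\varphi'\circ\varphi''$ works over $P$, and hence near $P$. Taking $P=\Omega$ proves the claim.
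\end{proof}

The next lemma is essentially the theorem of L\^e--Ramanujam and Timourian \cite{LR,Ti}; see \cite{Pa} for ICIS. We give the proof because we need smoothness off $T$.

\begin{lem}\label{special}
Suppose that $n>p$ and that the conditions of Proposition \ref{target} hold. If $n=p+2$, suppose also that the germs $Y_t$ are all homeomorphic. Then $\cY\setminus T\to\Omega$ is a trivial smooth bundle.
\end{lem}

\begin{proof}
Put $r=n-p$. The set $\cY_t$ is a wedge of $r$-spheres with Euler characteristic $1$, so it is contractible. Remove from it a small open Milnor ball about $0$. By excision, the remaining cobordism $C$ has no homology relative to its inner boundary.

If $r=1$, it follows that $C$ is a union of annuli. If $r\ge3$, both boundaries are simply connected \cite{Ha}. A Morse approximation of $-|x|^2$ builds $C$ from the outer boundary with handles of index at least $r$, so $C$ is simply connected. By the h-cobordism theorem $C$ is a product. In both cases Lemma \ref{collar} applies.

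If $r=2$, we use Laufer's theorem \cite{La}: a family of normal Gorenstein surface singularities of constant topological type has a weak simultaneous resolution. This is a resolution of $\cY$, smooth over $\Omega$, in which the reduced preimage of $T$ is locally trivial over $\Omega$. By a partition of unity, the coordinate fields of $\Omega$ lift to fields tangent to this preimage and to the boundary. Their flows trivialize $\cY\setminus T$.
\end{proof}

\begin{thm}\label{top}
Suppose that $\mu_\Delta(f_t)$ and $\sigma_*(\Delta_t)$ are constant. If $n\ne p+2$, then $F$ is topologically trivial. If $n=p+2$, then $F$ is topologically trivial if and only if the germs $Y_t$ are all homeomorphic.
\end{thm}

\begin{proof}
The condition on $Y_t$ is clearly necessary, and we assume it when $n=p+2$. Let $v$ be one of the two real coordinate fields on $\Omega$.

By Proposition \ref{target}, $(t,|y|^2)$ is a submersion on each stable type. The holomorphic liftable fields span the tangent spaces of the stable types. So near each point off $T'$, some combination $\xi$ of them, with smooth coefficients, projects to $v$ and annihilates $|y|^2$. We patch these fields by a partition of unity and put $\xi=v$ on $T'$. The flow of $\xi$ preserves $|y|$, so it is continuous along $T'$ too.

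On $\cX\setminus\cY$ the field $\xi$ has smooth local lifts: near $\cS$ by construction, and elsewhere because $F$ is a submersion. They patch to a smooth lift $\eta'$, which we take tangent to the boundary $|x|=\epsilon$.

If $n=p$, put $\eta=\eta'$. If $n>p$, Lemma \ref{special} gives a smooth lift $\zeta$ of $v$ to $\cY\setminus T$ whose flow exists as long as $t$ stays in $\Omega$. Since $F$ is a submersion along $\cY\setminus T$, a tubular neighbourhood of this set has a smooth retraction $\rho$, preserving $t$ and the boundary, such that $(\rho,f_t)$ is an open embedding into $(\cY\setminus T)\times\C^p$. In these coordinates $\zeta$ and $\xi$ define a lift $\eta''$ of $\xi$, and its local flow is continuous. Patch $\eta'$ and $\eta''$ to a lift $\eta$ on $\cX\setminus T$ which equals $\eta''$ near $\cY\setminus T$.

The field $\eta$ has a continuous local flow. A trajectory off $\cY$ stays in a compact set $\{|f_t|=\text{const}>0\}$, and a trajectory in $\cY$ is a trajectory of $\zeta$. So all trajectories exist as long as $t\in\Omega$.

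Using the two fields $v$ in turn, we obtain a trivialization of the target and a compatible homeomorphism $\Omega\times(\cX_0\setminus\{0\})\to\cX\setminus T$ over $\Omega$. As $\cX$ is compact, a sequence in $\cX\setminus T$ approaches $T$ exactly when it leaves every compact subset, and the same holds in the product. So the homeomorphism and its inverse extend continuously by the identity on $T$.
\end{proof}

If $n=p+2$ and $Y$ is a hypersurface singularity, the extra condition can be removed by means of a recent preprint. The equality $\chi(\cY_t)=1$ says that $\mu(Y_t)$ is constant, and by \cite{OAI} every $\mu$-constant family of isolated hypersurface singularities in $\C^3$ is topologically trivial. We do not use this below.

\section{Application: maps to the plane}

For $p=2$, the conditions on the target reduce to a single Milnor number.

\begin{thm}\label{plane}
Let $F$ be an unfolding of an $\mathscr A$-finite germ $f:(X,0)\to(\C^2,0)$ on an ICIS of dimension $n\ge2$.
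\begin{enumerate}
\item $F$ is Whitney equisingular if and only if $\mu(\Delta_t)$, $\sigma_*(X_t)$ and $\sigma_*(W_t)$ are constant.
\item If $n\ne4$, then $F$ is topologically trivial if and only if $\mu(\Delta_t)$ is constant. If $n=4$, it is topologically trivial if and only if both $\mu(\Delta_t)$ and the topological type of $Y_t$ are constant.
\end{enumerate}
\end{thm}

\begin{proof}
A fold is not a topological submersion. So a topological trivialization preserves the singular loci and the discriminants, and $\mu(\Delta_t)$ is constant. It is also constant if $F$ is Whitney equisingular.

Conversely, let $\mu(\Delta_t)$ be constant. Since $\cD$ is a family of reduced plane curves,
$$\mu(\Delta)=\beta(\cD)+\sum_y\mu(\cD_t,y).$$
The germ $\Delta_t$ is a union of branches of $(\cD_t,0)$, and adding a branch increases the Milnor number. Hence $(\cD_t,0)=\Delta_t$, $\beta(\cD)=0$, and $\cD_t\setminus\{0\}$ is smooth.

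At a smooth point of $\cD_t$ we have $\sigma_1=0$, so $\cI\subset T'$ by Proposition \ref{links}(1). By \eqref{cons}, $\mu_\Delta(f_t)$ is constant. A $\mu$-constant family of plane curves is Whitney equisingular, so $\sigma_1(\Delta_t)=m_0(\Delta_t)-1$ is constant too. Now apply Theorems \ref{main} and \ref{top}.
\end{proof}

For surfaces, the source need not be a complete intersection, or even smoothable. The definitions of excellence and equisingularity carry over unchanged.

\begin{thm}\label{normal}
Let $(X,0)$ be a normal surface germ. Let $f:(X,0)\to(\C^2,0)$ be a finite map whose singularities off the origin are folds with distinct images. Let $F$ be an unfolding of $f$ over a flat deformation of $X$, with $0\in S_t$ and $f_t(0)=0$.
\begin{enumerate}
\item $F$ is topologically trivial if and only if $\mu(\Delta_t)$ is constant.
\item $F$ is Whitney equisingular if and only if $\mu(\Delta_t)$, $m_1(X_t)$ and $m_0(W_t)$ are constant.
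\end{enumerate}
\end{thm}

\begin{proof}
As before, either kind of equisingularity makes $\mu(\Delta_t)$ constant, so we assume that it is. The space $\cX$ is Cohen--Macaulay, so $F$ is finite and flat, say of degree $m$. The set $\cD$ is defined by the determinant $h$ of the trace form of $F_*\mathscr O_{\cX}$. By hypothesis $h(0,\cdot)$ is reduced, hence so is $h(t,\cdot)$. As in the previous proof, $\cD_t\setminus\{0\}$ is smooth and $\cD$ is Whitney equisingular along $T'$.

At $y\in\cD_t\setminus\{0\}$ the trace form has corank $m-\#f_t^{-1}(y)$. This is at most the order of $h(t,\cdot)$, which is $1$. So exactly one point over $y$ is ramified, and its local degree is $2$. There the source is the double cover $z^2=h$, and $f_t$ is a fold.

The fields $\xi$ and $\eta'$ from the proof of Theorem \ref{top} now trivialize $F$ off $\cY$, preserving $|f_t|$. For $t=0$ the sets $\{0<|f_t|<\delta'\}$ are connected, because $X$ is normal. So they are connected for all $t$ and all small $\delta'$, which forces $f_t^{-1}(0)=\{0\}$. Hence $F$ is excellent and the trivialization extends over $T$. This proves (1), and shows that $\beta(\cX)=\beta(\cW)=0$.

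Both $\cX\setminus T$ and $\cW\setminus T$ are smooth. By Proposition \ref{sets}, $F$ is Whitney equisingular if and only if $\sigma_1(X_t)$, $\sigma_2(X_t)$ and $\sigma_1(W_t)=m_0(W_t)-1$ are constant. By \eqref{LT}, $m_1(X_t)=\sigma_1(X_t)+\sigma_2(X_t)$. Both summands are upper semicontinuous, by \eqref{jump0} and by \eqref{jumpk} with $k=2$. So both are constant exactly when $m_1(X_t)$ is.
\end{proof}

\section{Weighted homogeneous examples}

In each of the first three examples the source is an ICIS, and exactly one of the invariants in Theorem \ref{normal}(2) varies.

\begin{ex}
Let $X_t=\C^2$ and $f_t(x,y)=(x,y^3+ay)$, where $a=x^3+tx^2$. The discriminant is $27v^2+4a^3=0$, so $\mu(\Delta_t)$ drops from $8$ to $5$. The curve $W_t$ is $(3y^2+a)(3y^2+4a)=0$. Thus $m_0(W_t)=4$ and $m_1(X_t)=0$ for all $t$.
\end{ex}

From now on $x,y,z$ have weights $1,2,3$. The closure of a $\C^*$-orbit with $x\ne0$ is smooth. The closure of an orbit with $x=0$ and $yz\ne0$ has multiplicity $2$.

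\begin{ex}
Let $X_t$ be the Brian\c con--Speder surface $x^{15}+y^7x+z^5+ty^6z=0$ \cite{BS}, and let $f_t=(y,z)$. The discriminant is
$$15^{15}(z^5+ty^6z)^{14}+14^{14}y^{105}=0.$$
For small $t$ it consists of $35$ distinct cusps $z^2=uy^3$. So $f_t$ is $\mathscr A$-finite and $\mu(\Delta_t)$ is constant. Over each cusp lie $14$ orbits, and the two equations show that none has $x=0$. Hence $m_0(W_t)=490$ for all small $t$. The Milnor number of a generic plane section of $X_t$ drops from $28$ to $26$, so $m_1(X_t)$ drops from $32$ to $30$.
\end{ex}

\begin{ex}
Let $f_t=(y,z)$ on the surface $X_t$ defined by
$$\phi_t=z^2-y^3-3x^2y^2+2x^3z-x^6+txyz.$$
We have $\partial_x\phi_0=6x(xz-y^2-x^4)$ and
$$\phi_0(1,y,y^2+1)=(y^2+y+1)(y^2-2y+2).$$
So $S_0$ consists of the orbit in $x=0$ and four other orbits. Their images are the cusps $z^2=uy^3$ with
$$u=1,\qquad u=e^{\pm2\pi i/3},\qquad u=(7\pm i)/4.$$
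The discriminant of $\phi_t$ with respect to $x$ has weighted degree $30$. It therefore consists of five distinct cusps for $t=0$, and hence for small $t$. Thus $f_t$ is $\mathscr A$-finite and $\mu(\Delta_t)=126$. A generic plane section of $X_t$ is an ordinary cusp, so $m_1(X_t)=3$.

The curve $W_t$ consists of $25$ orbits. It contains the orbit in $x=0$ exactly when $\phi_t(x,1,1)=x(t-3x+2x^2-x^5)$ has a multiple root. This holds for $t=0$ and fails for small $t\ne0$. So $m_0(W_t)$ drops from $26$ to $25$. Here $F$ is topologically trivial and both $\cX$ and $\cD$ are Whitney equisingular, but $F$ is not.
\end{ex}

Finally, for smooth source, topological triviality ceases to imply Whitney equisingularity already when $n=3$ and the corank is one.

\begin{ex}
Let $f_t=(z,g_t):(\C^3,0)\to(\C^2,0)$, where
$$g_t=y^4-4yz^2+5x^8+56x^5z-160x^2z^2+txy^2z.$$
On the plane $z=0$, the only critical point of $g_t$ is the origin. On the plane $z=1$, the critical points of $g_0$ are given by $y^3=1$ and $x(x^3-1)(x^3+8)=0$. These $21$ points are non-degenerate. Their critical values are $-3y$, $-3y-99x^2$ and $-3y-288x^2$ for $x^3=0,1,-8$ respectively, and they are distinct and non-zero.

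So for small $t$ the germ $f_t$ is $\mathscr A$-finite, and $\Delta_t$ consists of seven distinct branches $v^3=uz^8$. By Theorem \ref{plane}, $F$ is topologically trivial. The curve $S_t$ consists of seven orbits. One of them lies in $x=0$ when $t=0$, and none does when $t\ne0$, since $\partial_xg_t=ty^2z$ there. So $m_0(S_t)$ drops from $8$ to $7$, and $F$ is not Whitney equisingular.
\end{ex}

\end{document}
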